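\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\symS}{\mathbb{S}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
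\DeclareMathOperator{\gr}{gr}

\title[Cohomology of compactified Hurwitz spaces]{Quasi-polynomiality and asymptotics of the cohomology of compactified Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we prove that each Betti number and each Hodge number of the space of admissible $G$-covers of rational curves is eventually a quasi-polynomial in the number of unordered branch points. For even Betti numbers, we determine the degree of this quasi-polynomial and show that the boundary strata form a basis up to an error of lower order. For the space $\Hb_{d,g}$ of simply branched covers of degree $d$ and genus $g$, we obtain $b_{2k}\sim\kappa_{d,k}\,g^{(k+1)\lfloor d/2\rfloor-1}$, with an explicit constant, for all $d\geq2$ and $k\geq1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

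Harris and Mumford \cite{HM} compactified the Hurwitz space of simply branched covers of $\PP^1$ by admissible covers, and their compactification has been a basic tool in the study of curves ever since. We denote by $\Hb_{d,g}$ its normalization, for covers of degree $d$ and genus $g$ with unordered branch points. The homology of the open Hurwitz space stabilizes as $g$ grows \cite{LL}. This cannot happen for $\Hb_{d,g}$, whose boundary acquires more and more components. One is thus led to the following.

\begin{problem}\label{prob}
Describe how $H^j(\Hb_{d,g})$ depends on $g$ when $d$ and $j$ are fixed.
\end{problem}

We show that only finitely many simple Hodge structures occur in these groups, and that their multiplicities are eventually quasi-polynomials in $g$ (Theorem \ref{thm:intro1}). The same is true for covers with an arbitrary Galois group. The next task is to identify the dominant part.

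\begin{question}\label{ques}
How fast does $H^{2k}(\Hb_{d,g})$ grow with $g$, and which classes account for the growth?
\end{question}

We answer this for all $d$ and $k$. Up to terms of lower order, the boundary strata of codimension $k$ form a basis (Theorem \ref{thm:intro2}), and we give an explicit asymptotic formula for their number (Theorem \ref{thm:intro3}).

\subsection{Cohomology of Hurwitz spaces}
We begin with what was known. For open Hurwitz spaces, Ellenberg, Venkatesh and Westerland \cite{EVW} proved homological stability under a non-splitting hypothesis. Bianchi and Miller \cite{BM} proved in general that the Betti numbers are eventually quasi-polynomial, by making the homology a finitely generated module over a commutative ring of stabilization operators. Landesman and Levy \cite{LL} proved stability for all finite racks. Their theorem (Theorem \ref{thm:LL} below) is the main external input of this paper.

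Less is known about the compactification. For $d=2$, the coarse space of $\Hb_{2,g}$ is $\Mbar_{0,2g+2}/\symS_{2g+2}$. Its Betti numbers are determined by Getzler's formula \cite{Get}, and Choi, Kiem and Lee \cite[\S6]{CKL} proved that
\begin{equation}\label{eq:CKL}
b_{2k}(\Mbar_{0,n}/\symS_n)\sim\frac{(k+1)^{k-2}}{(k!)^2}\,n^k
\end{equation}
by counting weighted rooted trees with Cayley's formula. For $d\geq3$, the computations we know of concern low degrees. Divisor classes are the subject of the Picard rank conjecture, proved for $d\leq5$ in \cite{DP} and for large $g$ in \cite{LL}. For $d=3$, Clader, Hu, Larson, Li and Lopez \cite{CHLLL} showed that boundary strata generate the Chow group in codimension two, and Li \cite{Li} proved the vanishing of $H^1$ for fully marked covers. With ordered markings, representation stability is known for $\Mbar_{g,n}$ \cite{Tos} and for admissible covers with abelian Galois group \cite{CKT}.

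\subsection{Quasi-polynomiality}
Throughout, $G$ is a nontrivial finite group and $c\subset G\setminus\{1\}$ is a union of conjugacy classes which generates $G$. For $n\geq3$, let $\Hb_n$ be the stack of connected admissible $G$-covers of stable rational curves with $n$ unordered branch points, all with monodromy in $c$ (see \S\ref{ss:adm}). When $G=\symS_d$ and $c$ is the class of transpositions, $\Hb_{2g+2d-2}=\Hb_{d,g}$.

A function of $n$ is \emph{eventually quasi-polynomial} if, for large $n$, it agrees with a polynomial on each residue class modulo some fixed integer.

\begin{theorem}[Theorem \ref{thm:qp}]\label{thm:intro1}
For each $j\geq0$, there are finitely many simple Hodge structures $M_1,\dots,M_r$ such that
\[H^j(\Hb_n)\cong M_1^{\oplus m_1(n)}\oplus\cdots\oplus M_r^{\oplus m_r(n)}\]
for all $n$, where each $m_i$ is eventually quasi-polynomial. In particular, every Betti number and every Hodge number of $\Hb_n$ is eventually quasi-polynomial in $n$.
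\end{theorem}

By purity, $H^j(\Hb_n)$ can be read off from a sum over trees of Euler characteristics of open strata, as in the work of Getzler \cite{Get} and Manin \cite{Man} on $\Mbar_{0,n}$. Only trees with at most $j/2$ edges contribute. After we root a tree at its center, every component of the base curve has a point at infinity, and the stratum is described by Hurwitz spaces of the plane. It remains to show that adding branch points near infinity respects both the mixed Hodge structure and the symmetries of the tree.

\subsection{Growth and boundary classes}
For a subgroup $K\subset G$, let $\nu(K)$ be the number of conjugacy classes of $K$ contained in $c\cap K$. We call $K$ \emph{$c$-generated} if $c\cap K$ generates it. Define
\begin{equation}\label{eq:Dk}
D_k:=\max\bigl(\nu(K_0)+\cdots+\nu(K_k)\bigr)-1,
\end{equation}
where $K_0,\dots,K_k$ run over the $c$-generated subgroups which together generate $G$. Since $G$ itself can be appended to any such tuple, $D_k>D_{k-1}$. The numbers $\nu(K)$ also govern the number of components of open Hurwitz spaces; see \cite{BM,Seg}.

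\begin{theorem}[Theorem \ref{thm:growth}]\label{thm:intro2}
Let $p,q\geq0$ and $k\geq1$.
\begin{enumerate}
\item $h^{p,q}(\Hb_n)=O(n^{D_{\min(p,q)}})$.
\item The classes of the boundary strata of codimension $k$ span a subspace of codimension $O(n^{D_{k-1}})$ in $H^{2k}(\Hb_n)$. The space of linear relations among them has dimension $O(n^{D_{k-1}})$.
\item The quasi-polynomial $b_{2k}(\Hb_n)$ has degree exactly $D_k$.
\end{enumerate}
\end{theorem}

\subsection{Betti numbers of the space of simply branched covers}
For $\Hb_{d,g}$ we also find the leading coefficient. Define integers $a_s$ and power series $F_k$ by
\begin{equation}\label{eq:F}
\sum_{s\geq0}a_s\frac{x^s}{(s!)^2}=\frac{e^{3x/2}}{\sqrt{1-x}},\qquad
F_k(x):=\sum_{s\geq0}a_s^k\,\frac{x^s}{(s!)^{k+1}}.
\end{equation}

\begin{theorem}[Theorem \ref{thm:simple}]\label{thm:intro3}
Let $d\geq2$, $k\geq1$, $s=\lfloor d/2\rfloor$ and $D=(k+1)s-1$. Then
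\[b_{2k}(\Hb_{d,g})=\kappa_{d,k}\,g^D+O(g^{D-1})\]
with $\kappa_{d,k}>0$. For even $d$,
\[\kappa_{d,k}=\frac{(k+1)^{k-2}}{k!\,D!}\,[x^s]\log F_k(x).\]
For odd $d$, the constant is given by \eqref{eq:kappa}.
\end{theorem}

The case $d=2$ is \eqref{eq:CKL}. The next two cases read
\[\begin{split}
b_{2k}(\Hb_{3,g})&\sim(2\cdot5^k-2^k)\,\frac{(k+1)^{k-2}}{(k!)^2}\,g^k,\\
b_{2k}(\Hb_{4,g})&\sim\frac{9^k-8^k}{2^{k+1}}\cdot\frac{(k+1)^{k-2}}{k!\,(2k+1)!}\,g^{2k+1}.
\end{split}\]
For odd Betti numbers we obtain quasi-polynomiality and the upper bound in Theorem \ref{thm:intro2} (1), but not the exact degree. We do not make the periods or the stable ranges explicit.

\subsection{The layout}
In \S\ref{s:prelim}, we collect the tools from Hodge theory and state the theorem of Landesman and Levy. In \S\ref{s:strata}, we describe the strata of $\Hb_n$ in terms of rooted trees. Theorems \ref{thm:intro1}, \ref{thm:intro2} and \ref{thm:intro3} are proved in \S\ref{s:qp}, \S\ref{s:growth} and \S\ref{s:simple} respectively.

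\medskip

We work over $\CC$ and use (co)homology with coefficients in $\Q$. Varieties may be disconnected. We write $N:=|G|$. Implied constants may depend on everything except $n$ and $g$.

\section{Preliminaries: Hodge structures and Hurwitz spaces of the plane}\label{s:prelim}

\subsection{Euler characteristics}
For mixed Hodge theory we refer to \cite{Del,PS}. Let $\mathsf K$ be the group of formal integer combinations of isomorphism classes of simple polarizable $\Q$-Hodge structures of nonnegative weight, with finitely many terms in each weight. It is a $\Z[[\LL]]$-module, where $\LL$ acts by the Tate twist $M\mapsto M(-1)$. We write $[M]$ for the class of $\gr^WM$. For a smooth separated Deligne--Mumford stack $S$ of finite type, put
\[e(S):=\sum_j(-1)^j[H^j(S)]\in\mathsf K.\]
The group $H^j(S)$ has weights at least $j$ and Hodge types $(p,q)$ with $p,q\geq0$. It is pure of weight $j$ if $S$ is proper. If $Z\subset S$ is smooth and closed of pure codimension $r$, the Gysin sequence gives
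\begin{equation}\label{eq:gysin}
e(S)=e(S\setminus Z)+\LL^re(Z),\qquad b_j(S)\leq b_j(S\setminus Z)+b_{j-2r}(Z).
\end{equation}

\begin{definition}
A sequence $(\xi_n)$ in $\mathsf K$ is \emph{tame} if, in each weight, only finitely many simple Hodge structures occur in the $\xi_n$, and the coefficient of each is eventually quasi-polynomial in $n$.
\end{definition}

A sum of tame sequences is tame if only finitely many of them contribute to each weight. In particular, tame sequences form a $\Z[[\LL]]$-module.

We will need the following standard property of tangential base points.

\begin{lemma}\label{lem:sp}
Let $t:Y\to\mathbb A^1$ be a smooth morphism from a variety, and let $Z=t^{-1}(0)$. Suppose that an analytic neighborhood of $Z$ is identified, compatibly with $Z$ and $t$, with
\[T=\{(z,t)\in Z\times\CC:|t|<\epsilon(z)\}\]
for a positive continuous function $\epsilon$. Define $\iota:Z\to Y\setminus Z$ by $\iota(z)=(z,\epsilon(z)/2)$. Then $\iota^*$ is a morphism of mixed Hodge structures.
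\end{lemma}

\begin{proof}
Let $\theta$ be the pullback by $t$ of the integral generator of $H^1(\CC^*)=\Q(-1)$. The cup product and the residue map
\[H^j(Y\setminus Z)(-1)\xrightarrow{\ \theta\cup\ }H^{j+1}(Y\setminus Z)\xrightarrow{\ \mathrm{Res}\ }H^j(Z)(-1)\]
are morphisms of mixed Hodge structures. On $T\setminus Z\simeq Z\times S^1$, a class $\alpha$ restricts to $\iota^*\alpha+\theta\cup\alpha'$ for some $\alpha'\in H^{j-1}(Z)$. Since $\theta\cup\theta=0$, the composite is $\pm\iota^*$.
\end{proof}

\subsection{Hurwitz spaces of the plane}\label{ss:racks}
Let $R$ be a finite $G$-set with a map $\partial:R\to G$ such that $\partial(ax)=a\,\partial(x)a^{-1}$. The operation $(x,y)\mapsto\partial(x)y$ makes $R$ a rack. The braid group acts on $R^m$, a standard generator replacing two adjacent entries $(x,y)$ by $(\partial(x)y,x)$. Let
\[\Hur^R_m\longrightarrow\Conf_m(\CC)\]
be the associated finite covering of the unordered configuration space. It is a smooth variety by the Riemann existence theorem.

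Given $(x_1,\dots,x_m)\in R^m$, let $H$ be the subgroup generated by the $\partial(x_i)$. Let $O_1,\dots,O_r$ be the $H$-orbits which contain an entry, and let $m_i\geq1$ be the number of entries in $O_i$. The union of the $O_i$ is the subrack generated by the entries, and the $O_i$ are the components of this subrack. We call $O_\bullet$ the \emph{support} and $m_\bullet$ the \emph{multiplicities}. They are invariant under the braid group, so they define open and closed subvarieties $\Hur(O_\bullet,m_\bullet)\subset\Hur^R_m$.

\begin{theorem}[{Landesman--Levy \cite[Theorem 1.4.1]{LL}}]\label{thm:LL}
For each $j\geq0$, there is an integer $L=L(R,j)\geq1$ with the following property. If $m_i\geq L$ and $x\in O_i$, then appending $x$ to a tuple induces an isomorphism
\[H_j\bigl(\Hur(O_\bullet,m_\bullet)\bigr)\xrightarrow{\ \cong\ }H_j\bigl(\Hur(O_\bullet,m'_\bullet)\bigr),\]
where $m'_\bullet$ is obtained from $m_\bullet$ by raising $m_i$ by one.
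\end{theorem}

In \cite{LL} this is stated for the tuples which generate a given finite rack. We have applied it to each of the finitely many subracks of $R$. No condition is imposed on the other multiplicities, so they can be lowered one at a time to be at most $L$. Hence, for fixed $R$ and $j$,
\begin{equation}\label{eq:bounded}
\sup_{O_\bullet,\,m_\bullet}b_j\bigl(\Hur(O_\bullet,m_\bullet)\bigr)<\infty.
\end{equation}

\section{Boundary strata and rooted trees}\label{s:strata}
In this section, we express $e(\Hb_n)$ in terms of the spaces of \S\ref{ss:racks}.

\subsection{Admissible covers}\label{ss:adm}
A point of $\Hb_n$ consists of a stable rational curve $P$ with $n$ unordered markings, and a connected nodal curve $C$ with a right $G$-action such that $C/G=P$. The action is free away from the markings and nodes, and the nodes of $C$ are the points over the nodes of $P$. The local monodromy over each marking lies in $c$, and the local monodromies on the two branches at a node of $C$ are inverse to each other.

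By \cite[\S\S3--4]{ACV}, $\Hb_n$ is a smooth proper Deligne--Mumford stack with normal crossings boundary, and its coarse space is finite over $\Mbar_{0,n}/\symS_n$. For $G=\symS_d$ and transpositions, it is the normalization of the Harris--Mumford space with unordered branch points.

For a tree $\tau$ with $|\tau|$ edges, let $\cS_{\tau,n}\subset\Hb_n$ be the reduced locus where the dual graph of $P$ is isomorphic to $\tau$. The markings are not recorded in $\tau$. This locus is empty or smooth of pure codimension $|\tau|$, and we call its connected components \emph{strata}. By \eqref{eq:gysin},
\begin{equation}\label{eq:treesum}
e(\Hb_n)=\sum_\tau\LL^{|\tau|}e(\cS_{\tau,n}),
\end{equation}
where $\tau$ runs over the isomorphism classes of trees.

\subsection{Rooted trees}
\begin{definition}\label{def:rooted}
A \emph{rooted tree} $\rho$ is a tree $\tau$ with one of the following, called its \emph{root}:
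\begin{enumerate}
\item a \emph{free leg} attached to a vertex;
\item a \emph{branch leg} attached to a vertex;
\item an oriented edge;
\item an unoriented edge.
\end{enumerate}
Let $\cR_{\rho,n}$ be the stack of covers $C\to P$ in $\cS_{\tau,n}$ together with, respectively, a smooth unmarked point, a marking, a branch at a node, or a node of $P$, such that the resulting rooted dual graph is isomorphic to $\rho$.
\end{definition}

The next lemma reduces trees to rooted trees. For $\Mbar_{0,n}$, a global relation of a similar shape is given in \cite[\S3.1]{CKL}.

\begin{lemma}\label{lem:root}
For each tree $\tau$, one of the following holds for all $n$.
\begin{enumerate}
\item There is a rooting $\rho_0$ of $\tau$ at an edge such that $\cS_{\tau,n}\cong\cR_{\rho_0,n}$.
\item There are rootings $\rho_0,\dots,\rho_l$ of $\tau$, of which $\rho_0$ has a free leg, such that $\cR_{\rho_0,n}\to\cS_{\tau,n}$ is surjective and
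\[\begin{split}
(1+\LL)\,e(\cS_{\tau,n})&=e(\cR_{\rho_0,n})+\LL\sum_{i=1}^le(\cR_{\rho_i,n}),\\
b_j(\cS_{\tau,n})&\leq b_j(\cR_{\rho_0,n})+\sum_{i=1}^lb_{j-2}(\cR_{\rho_i,n}).
\end{split}\]
\end{enumerate}
\end{lemma}

\begin{proof}
The center of $\tau$ is an edge or a vertex, and it is preserved by $\Aut(\tau)$. If it is an edge, we take it as the root and obtain (1).

If it is a vertex, the corresponding components of the curves $P$ form a smooth $\PP^1$-fibration $\cS'\to\cS_{\tau,n}$. The Leray--Hirsch theorem, applied with the relative canonical class, gives $H^*(\cS')\cong H^*(\cS_{\tau,n})\otimes H^*(\PP^1)$ as mixed Hodge structures. The markings and the nodes form disjoint smooth divisors in $\cS'$. They are the stacks $\cR_{\rho_i,n}$, where $\rho_1,\dots,\rho_l$ are the rootings by a branch leg or an oriented edge at the center, up to isomorphism. Their complement is $\cR_{\rho_0,n}$, where $\rho_0$ has a free leg at the center. Now (2) follows from \eqref{eq:gysin}.
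\end{proof}

\subsection{Covers of one component}\label{ss:one}
To glue covers, we choose a point over each node, as in \cite{JKK}. These choices can be absorbed into a rack. For a finite set $I$, let
\[\Omega:=\{(a,\langle a\rangle h):a,h\in G\},\qquad R_I:=c\sqcup(I\times\Omega).\]
An element $f\in G$ acts on $c$ by conjugation, trivially on $I$, and on $\Omega$ by $f\cdot(a,\langle a\rangle h)=(faf^{-1},f\langle a\rangle h)$. The map $\partial$ is the inclusion on $c$ and sends $(i,(a,\langle a\rangle h))$ to $a$.

\begin{definition}
Let $X_{I,n}\subset\Hur^{R_I}_{n+|I|}$ be the union of the components on which exactly one entry lies in $\{i\}\times\Omega$ for each $i\in I$. Put $X_I:=\bigsqcup_{n\geq0}X_{I,n}$.
\end{definition}

A point of $X_{I,n}$ amounts to the following data:
\begin{itemize}
\item $n$ unordered markings and points $z_i$ ($i\in I$) in $\CC$, all distinct;
\item a possibly disconnected $G$-cover of $\PP^1$, unramified away from these points and $\infty$, with monodromy in $c$ at the markings;
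\item a point of the cover over each $z_i$;
\item a \emph{sheet}, that is, a lift of the ray $(r,\infty)\subset\mathbb R$ for $r\gg0$.
\end{itemize}
Indeed, the sheet identifies the fiber over the ray with $G$, on which monodromy acts from the left. If $a$ is the monodromy around $z_i$, the points over $z_i$ correspond to the cosets $\langle a\rangle h$. The sheet also selects a point over $\infty$. The group $G^{I\sqcup\{\infty\}}$ acts on $X_{I,n}$ by deck transformations, moving the chosen points and the sheet.

Let $B=\CC\rtimes\CC^*$ be the $N$-fold cover of the affine group in which $(\beta,\alpha)$ acts by $z\mapsto\alpha^Nz+\beta$. A full rotation of the plane changes only the sheet, and it does so by the monodromy at $\infty$, whose order divides $N$. Hence the action of $B$ on configurations lifts to $X_{I,n}$. The lift is algebraic, and it commutes with deck transformations because $B$ is connected. The subgroup $\mu_N\subset B$ permutes transitively the sheets which select a given point over $\infty$.

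\subsection{Gluing}
Let $\rho$ be a rooted tree with vertex set $V$. At each vertex $v$, exactly one leg or half-edge belongs to the root or points towards it. We call it the \emph{output} of $v$ and denote by $I(v)$ the set of the other half-edges at $v$. In $X_{I(v)}$, we regard $\infty$ as the output.

\begin{definition}\label{def:Xrho}
Let $X_\rho\subset\prod_{v\in V}X_{I(v)}$ be the open and closed subset defined by the following conditions.
\begin{enumerate}
\item The two chosen points belonging to each edge have inverse local monodromies. Identifying these points $G$-equivariantly, we obtain a cover $C\to P$ of a nodal curve.
\item The monodromy at a free leg is trivial. The monodromy at a branch leg lies in $c$, and this point is counted as a marking.
\item $C$ is connected, and $P$ with its markings is stable.
\end{enumerate}
We write $X_{\rho,n}$ for the part with $n$ markings in total.
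\end{definition}

Let $\mathcal E$ be the set of edges and legs of $\rho$. The finite group
\[\Gamma:=G^{\mathcal E}\rtimes\Aut(\rho)\]
acts on $X_{\rho,n}$, where the factor $G$ of an edge moves the choices at its two ends simultaneously. It also acts on $\Q^V$ by permutations.

\begin{proposition}\label{prop:glue}
We have $b_j(\cR_{\rho,n})\leq b_j(X_{\rho,n})$ and
\begin{equation}\label{eq:glue}
e(\cR_{\rho,n})=\sum_{i,j\geq0}(-1)^j\,\LL^i\Bigl[\bigl(H^j(X_{\rho,n})\otimes\Sym^i\Q^V\bigr)^\Gamma\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Gluing defines a morphism $X_{\rho,n}\to\cR_{\rho,n}$. To lift a point of $\cR_{\rho,n}$, one chooses
\begin{itemize}
\item an identification of its rooted dual graph with $\rho$;
\item a coordinate on each component of $P$, with the output at $\infty$;
\item a point of $C$ over each node, and over the leg if there is one;
\item for each component, a sheet selecting the chosen point over its output.
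\end{itemize}
These four choices are permuted transitively by $\Aut(\rho)$, $B^V$, $G^{\mathcal E}$ and $\mu_N^V$ respectively. Thus the points of $\cR_{\rho,n}$ are the orbits of $B^V\rtimes\Gamma$.

By stability, the component of each vertex $v$ has $l_v\geq2$ special points in $\CC$. Let $Y'\subset X_{\rho,n}$ be the locus where, for every $v$, these points have sum $0$ and discriminant $1$. On each part where the $l_v$ are constant, the action map $B^V\times Y'\to X_{\rho,n}$ is the quotient by a free action of the finite group $\prod_v\mu_{Nl_v(l_v-1)}\subset B^V$. In particular $Y'$ is smooth. Let $Y$ be the quotient of $Y'$ by these finite groups. They act trivially on $H^*(B^V)$, so
\begin{equation}\label{eq:kunneth}
H^*(X_{\rho,n})\cong H^*(Y)\otimes H^*(B^V)=H^*(Y)\otimes{\textstyle\bigwedge^*}\bigl(\Q^V(-1)\bigr)
\end{equation}
as mixed Hodge structures with $\Gamma$-action.

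The morphism from $Y/\Gamma$ to the coarse space of $\cR_{\rho,n}$ is bijective, and both are normal of the same pure dimension $\sum_v(l_v-2)$. By Zariski's main theorem it is an isomorphism. Hence $H^*(\cR_{\rho,n})=H^*(Y)^\Gamma$, and \eqref{eq:kunneth} gives the inequality. Finally, the Koszul identity
\[\Bigl(\sum_i(-\LL)^i\,[{\textstyle\bigwedge^i}\Q^V]\Bigr)\Bigl(\sum_i\LL^i\,[\Sym^i\Q^V]\Bigr)=1\]
holds $\Gamma$-equivariantly. We multiply the equivariant Euler characteristic of \eqref{eq:kunneth} by the second factor and take $\Gamma$-invariants to get \eqref{eq:glue}.
\end{proof}

\section{Quasi-polynomiality}\label{s:qp}

\subsection{Stabilization operators}
For $a\in c$, let
\[u_a:X_{I,n}\longrightarrow X_{I,n+N}\]
be the continuous map which appends $N$ copies of $a$. It inserts a cluster of $N$ markings far out on the positive real axis. Since $a^N=1$, the cover is unchanged outside a disc around the cluster. Operators of this kind were used in \cite{EVW,BM}, and a compatibility of stabilization with Frobenius, parallel to (1) below, is proved in \cite{LL}.

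\begin{lemma}\label{lem:u}
Let $j\geq0$.
\begin{enumerate}
\item The maps induced by the $u_a$ on $H_j(X_I)$ are morphisms of mixed Hodge structures.
\item They commute with each other, and $H_j(X_I)$ is a finitely generated module over $\Q[u_a:a\in c]$.
\item They commute with $G^I$ and with relabelings of $I$. Moving the sheet by $h\in G$ transforms $u_a$ into $u_{h^{-1}ah}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $X=X_{I,n}$. Let $Y\subset X\times\mathbb A^1$ be the open set of pairs $(x,t)$ such that $t^N(z-l)\neq1$ for all special points $z\in\CC$ of $x$ and all $l=1,\dots,N$. It contains $X=X\times\{0\}$. Adding the points $t^{-N}+l$ defines a morphism $Y\setminus X\to\Conf_{n+|I|+N}(\CC)$. Let $Y^\circ\to Y\setminus X$ be the pullback of the covering $X_{I,n+N}$.

Let $T=\{|t|<\epsilon(x)\}$ be a small neighborhood of $X$ in $Y$. The map $u_a$ is a section of $Y^\circ$ over the part of $T$ where $t>0$. As $t$ turns once around $0$, the cluster travels $N$ times around the other points. Each trip leaves the old entries unchanged, because the product of the new ones is $1$. It conjugates the new entries by the total monodromy of the old ones. After $N$ trips the tuple is therefore restored, and the section extends over $T\setminus X$.

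Let $\widetilde Y$ be the normalization of $Y$ in $Y^\circ$. The section extends to an isomorphism of $T$ onto an open and closed subset of the preimage of $T$ in $\widetilde Y$. Thus $X$ becomes a union of connected components of the fiber of $\widetilde Y$ over $t=0$, and $\widetilde Y\to Y$ is \'etale along it. After removing the other components of that fiber, we may apply Lemma \ref{lem:sp} to $\widetilde Y$. The map $u_a$ is the composite of $\iota:X\to Y^\circ$ and the algebraic map $Y^\circ\to X_{I,n+N}$. This proves (1).

(2) Exchanging two clusters conjugates one of them by the product of the other, which is $1$. So the operators commute. For a given support, the orbits outside $c$ have total multiplicity $|I|$. Hence, if $n\geq|c|(L+N)$, some orbit $O_i\subset c$ has multiplicity at least $L+N$. By Theorem \ref{thm:LL}, $H_j(\Hur(O_\bullet,m_\bullet))$ then lies in the image of $u_a$ for $a\in O_i$. The module is therefore generated by its finite-dimensional part with $n<|c|(L+N)$.

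(3) The entries in $c$ do not depend on the points chosen over the $z_i$, and moving the sheet by $h$ conjugates all of them by $h^{-1}$.
\end{proof}

\subsection{Hodge structures on the cohomology of $\Hb_n$}

\begin{proposition}\label{prop:tame}
For every rooted tree $\rho$, the sequence $e(\cR_{\rho,n})$ is tame.
\end{proposition}

\begin{proof}
Let $A:=\Q[u_{v,a}:v\in V,\ a\in c]$, with all variables in degree $N$. By Lemma \ref{lem:u} and the K\"unneth formula, $H_j(\prod_vX_{I(v)})$ is a finitely generated $A$-module.

The operators preserve the conditions of Definition \ref{def:Xrho}. They do not change the monodromies at the chosen points, and additional markings do not destroy stability. They change $C$ only over a disc. The part of $C$ over the complement of that disc is connected, and every component over the disc meets it, so $C$ stays connected. Thus $H_j(X_\rho)=\bigoplus_nH_j(X_{\rho,n})$ is a submodule, and it is finitely generated since $A$ is noetherian.

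By Lemma \ref{lem:u} (3), $\Gamma$ acts on this module compatibly with an action on $A$ by permutations of the variables. The algebra $A^\Gamma$ is finitely generated and $A$ is finite over it. Therefore
\[M:=\bigl(H_j(X_\rho)\otimes\Sym^i\Q^V\bigr)^\Gamma\]
is a finitely generated graded $A^\Gamma$-module.

The algebra $A^\Gamma$ acts by morphisms of mixed Hodge structures and $\gr^W$ is exact. Hence $\gr^WM$ is generated in bounded degrees, and all its simple constituents occur in those degrees. So there are finitely many of them. Each isotypic part of $\gr^WM$ is a finitely generated graded $A^\Gamma$-module, and its Hilbert function is eventually quasi-polynomial by the Hilbert--Serre theorem.

After dualizing, we see that each term of \eqref{eq:glue} is tame. The term indexed by $(i,j)$ has weights at least $2i+j$, so the sum is tame as well.
\end{proof}

\begin{theorem}\label{thm:qp}
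For each $j$, only finitely many simple Hodge structures occur in the groups $H^j(\Hb_n)$, and the multiplicity of each is eventually quasi-polynomial in $n$.
\end{theorem}

\begin{proof}
Since $1+\LL$ is invertible in $\Z[[\LL]]$, Lemma \ref{lem:root} and Proposition \ref{prop:tame} show that $e(\cS_{\tau,n})$ is tame for every $\tau$. There are finitely many trees with a given number of edges, so $e(\Hb_n)$ is tame by \eqref{eq:treesum}. As $\Hb_n$ is smooth and proper, the weight $j$ part of $e(\Hb_n)$ is $(-1)^j[H^j(\Hb_n)]$. Being polarizable, $H^j(\Hb_n)$ is the direct sum of its simple constituents.
\end{proof}

\section{Growth of the cohomology}\label{s:growth}

\subsection{An upper bound for the strata}
We use the following topological picture. Given $C\to P$ in $\cS_{\tau,n}$, replace each node by a circle. Then $P$ becomes a sphere $\Sigma$, cut by $|\tau|$ disjoint circles into pieces $\Sigma_v$, and $C$ becomes a connected $G$-cover of $\Sigma$ branched at the markings. The choices made in this construction differ by Dehn twists along the circles.

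\begin{proposition}\label{prop:bound}
For every $\tau$ and $j$, we have $b_j(\cS_{\tau,n})=O(n^{D_{|\tau|}})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:root} and Proposition \ref{prop:glue}, it suffices to bound $b_j(X_{\rho,n})$ for a rooting $\rho$ of $\tau$. The space $X_{\rho,n}$ is a union of connected components of products
\begin{equation}\label{eq:product}
\prod_{v\in V}\Hur(O^v_\bullet,m^v_\bullet).
\end{equation}
By \eqref{eq:bounded}, the $j$-th Betti numbers of these products are bounded. There are finitely many choices of supports. Fix one, and let $\nu_v$ be the number of orbits $O^v_i$ contained in $c$. The multiplicities can be chosen in $O(n^{\sum_v\nu_v-1})$ ways. It remains to show that
\begin{equation}\label{eq:nu}
\sum_v\nu_v\leq D_{|\tau|}+1
\end{equation}
whenever \eqref{eq:product} meets $X_{\rho,n}$.

Take a cover in the intersection. Choose a base point $*$ in one piece, and direct $\tau$ away from that piece. Give every other piece a base point $*_v$ on the circle separating it from its parent. In each piece, join the base point by arcs, disjoint except at the base point, to the markings and to the base points of the children. Concatenating the arcs gives a path from $*$ to each marking, and so a loop around each marking. By van Kampen's theorem and induction from the leaves, these loops generate the fundamental group of the complement of the markings in $\Sigma$.

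Let $K_v\subset G$ be generated by the monodromies of the loops around the markings in $\Sigma_v$. These subgroups are $c$-generated, and together they generate $G$ because the cover is connected. Moreover $K_v$ lies in the monodromy group of the cover of $\Sigma_v$, transported to $*$. Hence markings in $\Sigma_v$ with $K_v$-conjugate monodromies cannot belong to different orbits $O^v_i$. So $\nu_v\leq\nu(K_v)$, and \eqref{eq:nu} follows from \eqref{eq:Dk}.
\end{proof}

\subsection{Boundary classes}
Let $\sigma_k(n)$ be the number of strata of codimension $k$. The classes of their closures define a linear map
\[\mathrm{cl}_k:\Q^{\sigma_k(n)}\longrightarrow H^{2k}(\Hb_n).\]

\begin{theorem}\label{thm:growth}
Let $p,q\geq0$ and $k\geq1$.
\begin{enumerate}
\item $h^{p,q}(\Hb_n)=O(n^{D_{\min(p,q)}})$.
\item The kernel and the cokernel of $\mathrm{cl}_k$ have dimension $O(n^{D_{k-1}})$, and
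\begin{equation}\label{eq:bsigma}
b_{2k}(\Hb_n)=\sigma_k(n)+O(n^{D_{k-1}}).
\end{equation}
\item There is $\delta>0$ such that $b_{2k}(\Hb_n)\geq\delta n^{D_k}$ for all large multiples $n$ of $N$. In particular, the quasi-polynomial $b_{2k}(\Hb_n)$ has degree $D_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the part of type $(p,q)$ in \eqref{eq:treesum}. Only trees with $|\tau|\leq\min(p,q)$ contribute, and only through the groups $H^j(\cS_{\tau,n})$ with $j\leq p+q$. Now apply Proposition \ref{prop:bound}.

(2) Consider the weight $2k$ part of \eqref{eq:treesum}. Trees with more than $k$ edges do not contribute. A tree with $k$ edges contributes the weight zero part of $e(\cS_{\tau,n})$, which has dimension $b_0(\cS_{\tau,n})$. The remaining trees contribute $O(n^{D_{k-1}})$. This proves \eqref{eq:bsigma}.

Let $U\subset\Hb_n$ be the union of the strata of codimension less than $k$. Its complement is closed of codimension at least $k$. So the kernel of $H^{2k}(\Hb_n)\to H^{2k}(U)$ is spanned by the classes of the codimension $k$ components of the complement. That is, it is the image of $\mathrm{cl}_k$. By \eqref{eq:gysin},
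\[\dim\operatorname{coker}(\mathrm{cl}_k)\leq b_{2k}(U)\leq\sum_{|\tau|<k}b_{2k-2|\tau|}(\cS_{\tau,n})=O(n^{D_{k-1}}).\]
The bound for the kernel follows from this and \eqref{eq:bsigma}.

(3) Let $K_0,\dots,K_k$ attain the maximum in \eqref{eq:Dk}. None of them is trivial, since a trivial one could be replaced by $G$. For each $v$, take a connected $K_v$-cover $C_v\to\PP^1$ whose monodromy tuple consists of clusters $(a,\dots,a)$ of length $N$, with at least one cluster for every $a\in c\cap K_v$. Induce these covers to $G$ and glue them in a chain, identifying an unramified point of $C_v$ with one of $C_{v+1}$. The stabilizer of the connected component containing the $C_v$ contains every $K_v$, so the resulting curve is connected. We get a point in a stratum of codimension $k$.

For each $v$ and each conjugacy class of $K_v$ in $c$, count the markings of $C_v$ in that class. The multiset of these $D_k+1$ numbers depends only on the stratum. The numbers can be arbitrary large multiples of $N$ with sum $n$. Hence $\sigma_k(n)$ is at least a positive constant times $n^{D_k}$ for large $n$ divisible by $N$. Since $D_{k-1}<D_k$, the assertion follows from (1) and (2).
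\end{proof}

\begin{example}
If $G$ is abelian, then $D_k=(k+1)|c|-1$. If $(G,c)$ is non-splitting in the sense of \cite{EVW}, which means that $\nu(K)\leq1$ for all $K$, then $D_k=k$.
\end{example}

\begin{remark}
A relation in the Chow group gives a relation in cohomology. So the strata of codimension $k$ span a subspace of dimension $\sigma_k(n)+O(n^{D_{k-1}})$ in the rational Chow group of $\Hb_n$ as well.
\end{remark}

\section{Asymptotic formula for simply branched covers}\label{s:simple}
In this section $G=\symS_d$, $c$ is the class of transpositions and $n=2g+2d-2$. We fix $k\geq1$ and put $s=\lfloor d/2\rfloor$.

A $c$-generated subgroup $K$ is a product of symmetric groups, and $\nu(K)\leq s$ is the number of its orbits with at least two elements. The subgroup $\langle(12),(34),\dots\rangle$ has $\nu=s$. So does $\langle(23),(45),\dots\rangle$, provided we include $(d\,1)$ when $d$ is even. These two subgroups generate $\symS_d$. Therefore
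\[D:=D_k=(k+1)s-1.\]
By \eqref{eq:bsigma}, we have to count the strata of codimension $k$ with error $O(g^{D-1})$.

\subsection{Topological types}
Branched $\symS_d$-covers of $\Sigma$ are equivalent to branched covers of degree $d$. Two points of $\cS_{\tau,n}$ lie in the same stratum if and only if the resulting covers of spheres are related by an orientation-preserving homeomorphism which respects the circles. Indeed, this topological type is locally constant. Conversely, such a homeomorphism lets us view the two points as two complex structures on one pinched sphere with one cover, and any two complex structures can be joined by a path.

We use the classical theorem of Clebsch and Hurwitz (see \cite{Klu}): the braid group acts transitively on the $m$-tuples of transpositions which generate $\symS_r$ and have a given product. The following consequence is a variant with boundary of well-known uniqueness theorems for branched covers, such as \cite{GK}.

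\begin{lemma}\label{lem:unique}
Let $S$ be a sphere with at least one hole. Fix a cover of $\partial S$ of degree $r\in\{2,3\}$ and an integer $m\geq5$. A connected cover of $S$ with $m$ simple branch points which extends the given cover exists if and only if
\begin{equation}\label{eq:parity}
m\equiv\sum_\gamma(\deg\gamma-1)\pmod2,
\end{equation}
where $\gamma$ runs over the circles covering $\partial S$. Any two such extensions become isomorphic, by an isomorphism which is the identity over $\partial S$, after a motion of the branch points.
\end{lemma}

\begin{proof}
Choose a base point on each boundary circle and number the fiber over it. Join the first base point to the others by arcs $\alpha_i$ which cut $S$ into a disc $\Delta$. An extension is described by the transports $h_i\in\symS_r$ along the arcs, and by the $m$ transpositions at the branch points in $\Delta$. The product of the transpositions is determined by the $h_i$ and the boundary cover, and comparing signs gives \eqref{eq:parity}. For $l\geq4$, every element of $\symS_r$ of sign $(-1)^l$ is a product of $l$ transpositions which generate $\symS_r$. This proves the first assertion.

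Given a connected extension, we first make it connected over $\Delta$. If it is not, then $r=3$ and all the transpositions equal one transposition $t$. By connectedness, some loop in $S$ has monodromy outside $\langle t\rangle$, which is the centralizer of $t$. Drag two adjacent branch points together along this loop. Their transpositions are replaced by a different conjugate of $t$. Nothing else changes, since their product is trivial. Now the transpositions generate $\symS_3$.

Fix $i$ and a transposition $t$. By the Clebsch--Hurwitz theorem and $m-1\geq4$, we can move the branch points within $\Delta$ so that one of them lies next to $\alpha_i$, with monodromy $t$ measured along $\alpha_i$, while the others still generate $\symS_r$. Pushing this point across $\alpha_i$ multiplies $h_i$ by $t$. It leaves the other transports unchanged and keeps the cover connected over $\Delta$. Repeating this, we reach $h_i=1$ for all $i$. Two extensions in this form are related by a motion in $\Delta$, again by the Clebsch--Hurwitz theorem.
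\end{proof}

We call the connected components of the cover of a piece $\Sigma_v$ the \emph{blocks} over $v$. For a block $b$, let $n_b$ be its number of branch points. Let $\Lambda_d$ be the set of partitions of $d$ with exactly $\lfloor d/2\rfloor$ parts larger than one. Thus $\Lambda_1=\{(1)\}$ and, for $s\geq1$,
\[\Lambda_{2s}=\{(2^s)\},\qquad\Lambda_{2s+1}=\{(2^s,1),\ (3,2^{s-1})\}.\]

\begin{definition}
A stratum of codimension $k$ is \emph{dominant} if the degrees of the blocks over each vertex form a partition in $\Lambda_d$, and the numbers $n_b$ of the $D+1$ blocks of degree larger than one are distinct and at least $5$.
\end{definition}

\begin{lemma}\label{lem:dominant}
All but $O(g^{D-1})$ strata of codimension $k$ are dominant.
\end{lemma}

\begin{proof}
In any subgroup $H\subset\symS_d$, the transpositions generate a normal subgroup which is a product of symmetric groups. The group $H$ permutes transitively the factors supported in a given $H$-orbit. Hence two transpositions in $H$ are conjugate in $H$ exactly when they are supported in the same orbit.

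Use the rooting $\rho_0$ of Lemma \ref{lem:root}, for which $X_{\rho_0,n}\to\cS_{\tau,n}$ is surjective and no marking lies at $\infty$. By the above, the number $\nu_v$ attached to \eqref{eq:product} is the number of blocks over $v$ with $n_b>0$, and the multiplicities of the orbits in $c$ are these $n_b$. So $\nu_v\leq s$, and equality forces the degrees of the blocks to form a partition in $\Lambda_d$. For a stratum which is not dominant, either $\sum_v\nu_v\leq D$, or one of $D+1$ multiplicities is less than $5$, or two of them are equal. This leaves $O(g^{D-1})$ products \eqref{eq:product}. Each has a bounded number of components by \eqref{eq:bounded}.
\end{proof}

\begin{definition}
A \emph{diagram} of degree $d$ on a tree $\tau$ consists of
\begin{itemize}
\item for each vertex $v$, a finite set of blocks with degrees forming a partition $\lambda_v\in\Lambda_d$;
\item for each edge $vw$ and all blocks $b$ over $v$ and $b'$ over $w$, a possibly empty partition $\pi_{bb'}$, such that $\sum_{b'}|\pi_{bb'}|=\deg b$ and $\sum_b|\pi_{bb'}|=\deg b'$.
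\end{itemize}
It is \emph{connected} if the graph joining $b$ and $b'$ whenever $\pi_{bb'}\neq\emptyset$ is connected.
\end{definition}

A dominant stratum gives a connected diagram, in which $\pi_{bb'}$ lists the degrees of the circles along which $b$ meets $b'$.

\begin{proposition}\label{prop:bij}
Dominant strata correspond bijectively to isomorphism classes of the following data: a tree with $k$ edges, a connected diagram of degree $d$ on it, and distinct integers $n_b\geq5$ with sum $n$, one for each block of degree larger than one, whose parities are prescribed by \eqref{eq:parity}.
\end{proposition}

\begin{proof}
Given such data, we construct each block by Lemma \ref{lem:unique} and glue. A block of degree one is just a copy of its piece. The result is a cover in a dominant stratum.

Suppose that two covers have the same data. Identify the two spheres with their circles, and identify the covers over the circles compatibly with the blocks on both sides. By Lemma \ref{lem:unique}, we can move the branch points of any one block so that this identification extends over that block. The motion can be chosen to avoid the branch points of the other blocks, and it does not affect those blocks. Treating the blocks one at a time, we find that the two covers have the same topological type.
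\end{proof}

\subsection{The leading coefficient}
For partitions $\lambda$ and $\mu$ of the same integer, let
\[E(\lambda,\mu):=\sum_{(m_{ij})}\ \prod_{i,j}p(m_{ij}).\]
Here $p$ is the partition function, and $(m_{ij})$ runs over the matrices of nonnegative integers with row sums $\lambda$ and column sums $\mu$. This is the number of choices of the $\pi_{bb'}$ along one edge when the blocks are labeled.

\begin{example}\label{ex:a}
We have $E((2^r),(2^r))=a_r$, in the notation of \eqref{eq:F}. Indeed, a matrix with all line sums equal to $2$ is a bipartite multigraph whose components are double edges, of weight $p(2)=2$, and longer cycles, of weight $1$. There are $(l!)^2/(2l)$ cycles on $l+l$ labeled vertices for $l\geq2$. Hence
\[\sum_{r\geq0}E((2^r),(2^r))\frac{x^r}{(r!)^2}=\exp\Bigl(2x+\sum_{l\geq2}\frac{x^l}{2l}\Bigr)=\frac{e^{3x/2}}{\sqrt{1-x}}.\]
\end{example}

For $r\geq1$, let $\lambda=(2^r,1)$ and $\mu=(3,2^{r-1})$, and put $\alpha_r=E(\lambda,\lambda)$, $\beta_r=E(\lambda,\mu)$ and $\gamma_r=E(\mu,\mu)$. Define
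\[\begin{split}
\widetilde F_k(x):={}&\frac{(k+1)^{k-2}}{k!}\\
&+\sum_{r\geq1}\frac{x^r}{(r!)^{k+1}}\sum_{\substack{i,j\geq0\\ i+j=k+1}}\frac{r^j\beta_r}{i!\,j!}\,(i\alpha_r+j\beta_r)^{i-1}(i\beta_r+j\gamma_r)^{j-1}.
\end{split}\]

\begin{theorem}\label{thm:simple}
We have $b_{2k}(\Hb_{d,g})=\kappa_{d,k}\,g^D+O(g^{D-1})$, where $\kappa_{d,k}$ is positive and given by
\begin{equation}\label{eq:kappa}
\kappa_{2s,k}=\frac{(k+1)^{k-2}}{k!\,D!}\,[x^s]\log F_k(x),\qquad
\kappa_{2s+1,k}=\frac1{D!}\,[x^s]\frac{\widetilde F_k(x)}{F_k(x)}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:bsigma} and Lemma \ref{lem:dominant}, it suffices to count the data in Proposition \ref{prop:bij}.

Let $\tau$ be a tree on the vertex set $\{0,\dots,k\}$. Count the diagrams of degree $d$ on $\tau$ up to isomorphisms which fix $\tau$, each with the inverse of the order of its automorphism group as weight. The result is
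\begin{equation}\label{eq:Z}
Z_\tau(d)=\sum_{\lambda_0,\dots,\lambda_k\in\Lambda_d}\frac{\prod_{vw}E(\lambda_v,\lambda_w)}{\prod_v|\Aut(\lambda_v)|},
\end{equation}
where $vw$ runs over the edges and $\Aut(\lambda)$ permutes the equal parts of $\lambda$. Let $Z^\circ_\tau(d)$ be the contribution of the connected diagrams.

Fix a diagram. Every circle bounds two blocks, so the prescribed parities of the $n_b$ have even sum. There are $D+1$ numbers $n_b$, with sum $2g+2d-2$. They can therefore be chosen in $g^D/D!+O(g^{D-1})$ ways. Since the $n_b$ are distinct, and each vertex has at least one block of degree larger than one and at most one of degree one, the data have no nontrivial automorphisms. Consequently the asymptotic formula holds with
\begin{equation}\label{eq:kappa2}
\kappa_{d,k}=\frac1{D!\,(k+1)!}\sum_\tau Z^\circ_\tau(d),
\end{equation}
where $\tau$ runs over the trees on $\{0,\dots,k\}$. This number is positive by Theorem \ref{thm:growth} (3).

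A diagram of even degree is a disjoint union of connected diagrams of even degree. A diagram of odd degree has one block of odd degree over each vertex, so exactly one of its connected components has odd degree. With $Z_\tau(0)=1$, the exponential formula gives
\begin{equation}\label{eq:exp}
\begin{split}
\sum_{r\geq0}Z_\tau(2r)x^r&=\exp\sum_{r\geq1}Z^\circ_\tau(2r)x^r,\\
\sum_{r\geq0}Z_\tau(2r+1)x^r&=\Bigl(\sum_{r\geq0}Z^\circ_\tau(2r+1)x^r\Bigr)\Bigl(\sum_{r\geq0}Z_\tau(2r)x^r\Bigr).
\end{split}
\end{equation}
By \eqref{eq:Z} and Example \ref{ex:a}, the first series equals $F_k(x)$ for every $\tau$. By Cayley's formula there are $(k+1)^{k-1}$ trees. This proves the formula for even $d$.

Now consider degree $2r+1$ with $r\geq1$. Assign $(2^r,1)$ to $i$ vertices and $(3,2^{r-1})$ to the other $j$ vertices. This can be done in $(k+1)!/(i!\,j!)$ ways, and the denominator in \eqref{eq:Z} is $(r!)^{k+1}/r^j$. For $i,j\geq1$, the Laplacian of the complete graph with edge weights $E(\lambda_v,\lambda_w)$ has nonzero eigenvalues
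\[i\alpha_r+j\beta_r,\qquad i\beta_r+j\gamma_r,\qquad(k+1)\beta_r,\]
with multiplicities $i-1$, $j-1$ and $1$. The matrix-tree theorem gives
\[\sum_\tau\prod_{vw}E(\lambda_v,\lambda_w)=\beta_r(i\alpha_r+j\beta_r)^{i-1}(i\beta_r+j\gamma_r)^{j-1}.\]
For $i=0$ or $j=0$, the same identity is Cayley's formula. Together with $Z_\tau(1)=1$, this shows that
\[\frac1{(k+1)!}\sum_\tau\sum_{r\geq0}Z_\tau(2r+1)x^r=\widetilde F_k(x).\]
The formula for odd $d$ now follows from \eqref{eq:kappa2} and \eqref{eq:exp}.
\end{proof}

\begin{example}
We have $a_1=2$ and $a_2=9$, so that
\[\log F_k(x)=2^kx+\frac{9^k-8^k}{2^{k+1}}x^2+\cdots.\]
The first coefficient recovers \eqref{eq:CKL} with $n=2g+2$. The second gives the formula for $d=4$ in the introduction.

For $d=3$ we have $(\alpha_1,\beta_1,\gamma_1)=(3,2,3)$. Since $\alpha_1+\beta_1=\beta_1+\gamma_1=5$, \eqref{eq:Z} gives $Z_\tau(3)=2\cdot5^k$ for every $\tau$, and hence $Z^\circ_\tau(3)=2\cdot5^k-2^k$. For instance,
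\[b_2(\Hb_{3,g})\sim4g,\qquad b_4(\Hb_{3,g})\sim\frac{23}2g^2,\qquad b_6(\Hb_{3,g})\sim\frac{242}9g^3.\]
For $d=5$ we have $(\alpha_2,\beta_2,\gamma_2)=(21,13,12)$, and \eqref{eq:kappa} gives $b_2(\Hb_{5,g})\sim g^3$.
\end{example}

\end{document}
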